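\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{\bf A discontinuous vacancy phase transition for the Boolean model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the planar Poisson Boolean model whose grains are horizontal
rectangles of height $1$ and random length $L$. Suppose
$\Pr[L>t]=t^{-1}\exp(-c\sqrt{\log t})$ for large $t$, so that the mean area
of a grain is finite for every $c>0$. We prove that the vacant region
percolates at no positive intensity if $c<\sqrt{8\log 2}$, and that its phase
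transition is non-trivial if $c>\sqrt{8\log 2}$. In the latter case, and for
a range of lighter tails, we prove that the vacant region percolates at the
critical intensity itself. Thus the phase transition of a Boolean model with
convex grains can be discontinuous.
\end{abstract}

\section{Introduction}
\label{SecIntro}

In a Boolean model, independent random compact sets ({\em grains}) are
attached to the points of a Poisson process of intensity $\la$ in $\R^d$; see
\cite{MR,LP}. Their union is the {\em occupied region}, and the rest of space
is the {\em vacant region}. For each region there are two basic questions:
whether its percolation threshold is non-trivial, and whether it percolates
at that threshold.

For spherical grains the first question has a complete answer. Both
thresholds are strictly positive if and only if the mean volume of a grain is
finite. This is due to Hall \cite{Hall} and Gou\'er\'e \cite{Gouere} for the
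occupied region, and to Penrose \cite{Penrose} and Ahlberg, Tassion and
Teixeira \cite{ATT2} for the vacant region. Later work on balls includes
sharpness of the transition \cite{DRT,DT}. For discs in the plane the second
question is also settled: under the same condition the two thresholds
coincide, and neither region percolates there \cite{ATT,ATT2}. Absence of
percolation at criticality is now known for a class of dependent planar
models \cite{Baldasso}. Following the reduction of Kozma and Nitzan
\cite{KN}, it is also known for Bernoulli percolation in every dimension
\cite{Leder,OpenAI,Gouere2} and for many long-range models \cite{Pei}. One
might therefore expect it to hold for every Boolean model with, say, convex
grains.

We show that it fails in one of the simplest such models, that of parallel
sticks in the plane. We also locate the boundary between a trivial and a
non-trivial phase transition for this model, including the exact constant.

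Here is the model. Let $L$ be a strictly positive random variable with
$\E[L]<\infty$ (with an infinite mean, the grains would cover the plane). Let
$\la>0$, let $\{(x_k,y_k):k\in\N\}$ be a homogeneous Poisson process of
intensity $\la$ in $\R^2$, and let $L_1,L_2,\ldots$ be copies of $L$,
independent of each other and of this process. The $k$-th grain is the
rectangle $[x_k,x_k+L_k]\times[y_k,y_k+1]$, and $(x_k,y_k)$ is its
{\em anchor}. Write $Z_\la$ for the union of the grains and put
$Z_\la^*:=\R^2\setminus Z_\la$. The law of the set of grains is invariant
under translations, and under reflections in horizontal and vertical lines.

A set {\em percolates} if it has an unbounded connected component. Let
$U_\la$ and $U^*_\la$ be the events that $Z_\la$ and $Z_\la^*$ percolate,
respectively, and set
$$
\la_c:=\inf\{\la:\Pr[U_\la]=1\};\qquad
\la_c^*:=\inf\{\la:\Pr[U_\la^*]=0\}.
$$
Let $\theta^*(\la)$ be the probability that the origin lies in an unbounded
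component of $Z_\la^*$. Our hypotheses concern the function
$$
T(t):=t\,\Pr[L>t],\qquad t>0,
$$
and the constant $c_*:=\sqrt{8\log 2}$. Logarithms are natural.

\begin{theo}
\label{thm:threshold}
{\rm (i)} If there exists $c>c_*$ such that $T(t)\le\exp(-c\sqrt{\log t})$
for all large $t$, then $\la_c>0$ and $\la_c^*>0$.

{\rm (ii)} If there exists $c\in(0,c_*)$ such that
$T(t)\ge\exp(-c\sqrt{\log t})$ for all large $t$, then $\la_c=\la_c^*=0$.
\end{theo}

In particular, even finiteness of $\E[L|\log L|^k]$ for every $k$ does not
ensure a non-trivial transition. Our main result is the following.

\begin{theo}
\label{thm:jump}
Suppose that
\begin{equation}
\label{tail}
\log T(t)=-c(\log t)^{\gamma}+o\big((\log t)^{1-\gamma}\big)
\qquad\text{as } t\to\infty,
\end{equation}
where either $\gamma=1/2$ and $c>c_*$, or $\gamma\in(1/2,1)$ and $c>0$. Then
$\la_c=\la_c^*\in(0,\infty)$, and almost surely:
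\begin{itemize}
\item if $\la\le\la_c$, then $Z^*_\la$ percolates and $Z_\la$ does not;
\item if $\la>\la_c$, then $Z_\la$ percolates and $Z^*_\la$ does not.
\end{itemize}
In particular $\theta^*(\la_c)>0$, while $\theta^*(\la)=0$ for all
$\la>\la_c$.
\end{theo}

For example, (\ref{tail}) holds if
$\Pr[L>t]=t^{-1}\exp(-c(\log t)^\gamma)$ for $t\ge1$. The theorem places no
restriction on the rest of the law of $L$.

We know of no earlier example of a discontinuous transition in a Boolean
model of finite intensity. Discontinuous transitions do occur in
one-dimensional inverse-square percolation \cite{AN}, and in fractal
percolation and related scale-invariant models \cite{CCD,BC}. From the latter
we borrow the strategy of showing that the absence of percolation is an open
condition on the parameter.

Elongated grains with uniformly random directions were studied by Teixeira
and Ungaretti \cite{TU}. There the borderline tail for the length is
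$t^{-2}$, and the model is asymptotically scale invariant at that borderline.
The closest precedent for Theorem \ref{thm:threshold}(i) is a result of
Fontes, Mountford, Ungaretti and Vares \cite{FMUV} on the renewal contact
process. They obtain a subcritical phase when the renewal intervals $X$
satisfy $\E[X\exp(c\sqrt{\log X});X>1]<\infty$ with $c$ large enough, and our
choice of scales in Section \ref{secthreshold} is modelled on theirs. A
condition of this form looks like an artefact of the multiscale method.
Theorem \ref{thm:threshold}(ii) shows that for the Boolean model it is the
true one.

Our results are planar, and say nothing about the critical behaviour of the
vacant region for balls in dimension $d\ge3$. For sticks, we leave open the
borderline $c=c_*$, and the critical behaviour for tails lighter than those
in (\ref{tail}).

We end this section by describing the method. Suppose that a box of width $W$
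and height $H$ is likely to have an occupied vertical crossing. Two such
crossings, one above the other, are joined by any grain which spans the box
where they overlap. Such a grain is present with probability of order
$x=HT(W)$, when this is small. Thus we can almost double the height, at the
price of multiplying the width by about $1/x$. If repeating this step ever
makes $x$ large, then $Z^*_\la$ cannot percolate (Lemmas \ref{lemcrit} and
\ref{lemdouble}). Conversely, the height cannot be doubled more cheaply
(Lemma \ref{lemrec}). For $T(t)=\exp(-c\sqrt{\log t})$, trying
$H\approx2^j$ and $\log W\approx(bj)^2$ at step $j$ gives the equation
$2b^2=cb-\log2$. This has a real root precisely when $c\ge c_*$.

The point behind Theorem \ref{thm:jump} is that the doubling procedure can be
started from a crossing of very small probability. It succeeds on an open set
of values of $\la$, so it must fail at $\la_c$. This forces the probabilities
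of occupied vertical crossings of a suitable sequence of boxes to be summable
at $\la_c$. Horizontal crossings need a separate argument, since the model
has no rotational symmetry. For these we use a reflection argument of the
type introduced by Russo \cite{Russo} and by Seymour and Welsh \cite{SW}, and
applied to vacant crossings by Roy \cite{Roy}.

\section{Preparation for the proofs}

A {\em $W\times H$ box} is a translate of $[0,W]\times[0,H]$. A
{\em vertical crossing} of a box is a curve in the box joining its top and
bottom sides; horizontal crossings are defined similarly. A crossing is
{\em occupied} if it lies in $Z_\la$, and {\em vacant} if it lies in
$Z^*_\la$. Almost surely each box meets only finitely many grains. Hence a
box has a vacant horizontal crossing if and only if it has no occupied
vertical crossing, and likewise with the directions exchanged. Let $p(W,H)$
and $q(W,H)$ be the probabilities that a $W\times H$ box has an occupied
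vertical crossing and an occupied horizontal crossing, respectively. We omit
$\la$ from the notation.

We use two standard inequalities for Poisson processes. The Harris--FKG
inequality \cite{LP} says that increasing events are positively correlated.
The BK inequality \cite{vdB,MR} says that, for grains anchored in a bounded
region, the probability that an increasing event is witnessed by two disjoint
sets of grains is at most the square of its probability.

Set
\begin{equation}
\label{mdef}
m(t):=\E[L;L>t]=T(t)+\int_{\log t}^\infty T(e^u)\,du.
\end{equation}
The expected number of grains of length greater than $t$ meeting a given
$W\times H$ box is
\begin{equation}
\label{long}
\la(H+1)\,\E[W+L;L>t]\le\la(H+1)(1+W/t)\,m(t).
\end{equation}

A {\em chain} is a finite sequence of distinct grains, each of which meets
the next. We often identify a chain with the union of its grains. Its
{\em width} and {\em height} are the lengths of its projections on the two
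axes. Call a chain {\em $(W,H)$-large} if its width is at least $W$ or its
height is at least $H$. Let $\alpha(W,H)$ be the probability that a given
$W\times H$ box meets a $(W,H)$-large chain. The first two lemmas are in the
spirit of the multiscale arguments of \cite{Gouere,Penrose}.

\begin{lemm}
\label{lemrec}
Let $W'\ge4W>0$ and $H'\ge H\ge1$. Then
$$
\alpha(W',H')\le16\,\frac{W'H'}{WH}\,\alpha(W,H)^2+52\,\la H'm(W'/4)+\beta,
$$
where $\beta=0$ if $H'\ge2H+1$, and $\beta=10\,p(5W',H'/2)$ otherwise.
\end{lemm}

\begin{proof}
Put $Q:=[0,W']\times[0,H']$ and $Q^+:=[-W',2W']\times[-H',2H']$. By
(\ref{long}), the probability that $Q^+$ meets a grain of length greater than
$W'/4$ is at most $52\la H'm(W'/4)$. Suppose there is no such grain, and that
some $(W',H')$-large chain meets $Q$. Choose such a chain $g_1,\ldots,g_n$
with $n$ minimal.

If $n\ge2$, we can remove an end grain and be left with a chain that still
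meets $Q$. This shorter chain is not $(W',H')$-large, so it lies in $Q^+$.
Therefore every $g_i$ meets $Q^+$, and $g_i\cap g_{i+1}\subset Q^+$ for
$i<n$. In particular every $g_i$ has length at most $W'/4$.

Let $i$ be minimal such that $g_1,\ldots,g_i$ is $(W,H)$-large. This chain
has width at most $W+W'/4\le W'/2$ and height at most $H+1$. Suppose that the
whole chain has width at least $W'$, or that $H'\ge2H+1$. Then $i<n$, and
$g_{i+1},\ldots,g_n$ is also $(W,H)$-large. These two chains have no grain in
common, and both contain the set $g_i\cap g_{i+1}\subset Q^+$. We can cover
$Q^+$ by at most $16W'H'/(WH)$ boxes of size $W\times H$. Applying the BK
inequality to each box, we obtain the first term of the bound.

In the remaining case, $H'<2H+1$ and the chain has height at least $H'$. It
lies in $[-2W',3W']\times[-2H',3H']$. Divide this rectangle into ten boxes of
size $5W'\times H'/2$. The chain contains a vertical crossing of one of them,
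which gives the term $\beta$.
\end{proof}

\begin{lemm}
\label{lemperc}
Suppose $(W_j)$ and $(H_j)$ are nondecreasing sequences tending to infinity,
with
$$
\sum_j(W_{j+1}/W_j)\,\alpha(W_j,H_j)<\infty.
$$
Then $\Pr[U_\la^*]=1$ and $\Pr[U_\la]=0$.
\end{lemm}

\begin{proof}
By the union bound and the Borel--Cantelli lemma, almost surely for all large
$j$ no $(W_j,H_j)$-large chain meets $[0,W_{j+1}]\times[0,H_j]$. For such
$j$, this box has a vacant horizontal crossing $\sigma_j$, and
$[0,W_j]\times[0,H_j]$ has a vacant vertical crossing $\sigma'_j$. The curve
$\sigma_j$ meets both $\sigma'_j$ and $\sigma'_{j+1}$. Hence the union of
these curves is an unbounded connected subset of $Z_\la^*$.

If $Z_\la$ has an unbounded component, then for all large $j$ the
$W_j\times H_j$ box centred at the origin meets a $(W_j,H_j)$-large chain.
This has probability zero because $\alpha(W_j,H_j)\to0$.
\end{proof}

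We turn to bounds in the other direction. Let $D(W,H)$ be the event that
$[0,W]\times[0,H]$ has a vertical crossing within the union of the grains
anchored in $[-W,W]\times\R$, and put $r(W,H):=\Pr[D(W,H)]$. Then $r(W,H)$ is
strictly positive and nondecreasing in $W$, and $r(W,H)\le p(W,H)$. The
horizontal translates of $D(W,H)$ by $0,2W,\ldots,2(n-1)W$ are independent,
so
\begin{equation}
\label{boost}
1-r(2nW,H)\le(1-r(W,H))^n,\qquad n\in\N.
\end{equation}

Consider site percolation on $\Z^2$ in which sets of sites at
$\ell^\infty$-distance at least $3$ have independent states. By \cite{LSS},
there is an absolute constant $\eps_0>0$ such that if each site is good with
probability at least $1-2\eps_0$, then almost surely there is an infinite
path of good sites, and every finite set is surrounded by a circuit of good
sites. Let $\Lambda$ be the set of $\la>0$ for which there exist $W>0$ and
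$H\ge1$ with
\begin{equation}
\label{crit}
r(W,2H)>1-\eps_0;\qquad \exp(-\la HW\,\Pr[L>3W])<\eps_0.
\end{equation}

\begin{lemm}
\label{lemcrit}
There exists $\la_0\in[0,\infty)$ such that $\Lambda=(\la_0,\infty)$. If
$\la\in\Lambda$, then $\Pr[U_\la]=1$ and $\Pr[U^*_\la]=0$.
\end{lemm}

\begin{proof}
The event $D(W,2H)$ is increasing and depends only on grains anchored in a
bounded region. So its probability is continuous and nondecreasing in $\la$,
and it tends to $1$ as $\la\to\infty$. Also $\Pr[L>3W]>0$ for small $W$. The
first assertion follows.

Suppose (\ref{crit}) holds. Call $(i,j)\in\Z^2$ good if the translate of
$D(W,2H)$ by $(iW,jH)$ occurs, and some grain of length greater than $3W$ is
anchored in $[(i-1)W,iW]\times[jH,(j+1)H]$. The bottom edge of this grain
meets the vertical crossings belonging to the sites $(i,j)$, $(i+1,j)$ and
$(i,j-1)$, whenever these sites are good. The state of $(i,j)$ depends only
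on grains anchored in $[(i-1)W,(i+1)W]\times[jH-1,(j+2)H]$, so the choice of
$\eps_0$ applies.

Each path of good sites yields an occupied curve which follows its image
under $(i,j)\mapsto(iW,jH)$ to within a bounded distance. Hence almost surely
$Z_\la$ percolates, and every bounded set is surrounded by a closed curve in
$Z_\la$.
\end{proof}

The next lemma is the doubling procedure. We say that $(u,v)\in\R^2$ is
{\em attained} if $r(e^u,e^v)\ge1/2$.

\begin{lemm}
\label{lemdouble}
Let $\la>0$ and $\delta\in(0,1)$, and set $\kappa:=\log(2-\delta)$. Suppose
$A:[u_0,\infty)\to[0,\infty)$ is $1$-Lipschitz, and $T(e^u)\ge e^{-A(u)}$ for
all $u\ge u_0$. There are constants $C_1,C_2\ge1$, depending only on $\la$
and $\delta$, such that whenever $(u,v)$ is attained and $u\ge u_0$:

{\rm (a)} $(u',v+\kappa)$ is attained for all $u'\ge u+(A(u)-v)^++C_1$;

{\rm (b)} if $v\ge A(u)+C_2$, then $\la\in\Lambda$.
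\end{lemm}

\begin{proof}
Write $W=e^u$ and $H=e^v$. The number of grains of length greater than $2W$
anchored in $[-W,0]\times[(1-\delta)H,H]$ is Poisson with mean
$$
s:=\la\delta HT(2W)/2\ge(\la\delta/4)\,e^{v-A(u)}.
$$
Suppose there is such a grain, and that $D(W,H)$ and its translate by
$(0,(1-\delta)H)$ both occur. The grain joins the two crossings, so
$D(W,(2-\delta)H)$ occurs. By the Harris--FKG inequality,
$$
r(W,(2-\delta)H)\ge(1-e^{-s})/4\ge\min(s,1)/8.
$$
Apply (\ref{boost}) with $n=\lceil8/\min(s,1)\rceil$, to get
$r(2nW,(2-\delta)H)\ge1-e^{-1}$. Since
$2n\le18\max(1,4/(\la\delta))\exp((A(u)-v)^+)$, this gives (a).

For (b), fix $n$ with $2^{-n}<\eps_0$, and put $W':=2nW$ and $H':=H/2$. Then
$r(W',2H')>1-\eps_0$ by (\ref{boost}), and
$$
\la H'W'\,\Pr[L>3W']=\la HT(6nW)/6\ge\la e^{v-A(u)}/(36n).
$$
So if $C_2$ is large enough, then $H'\ge1$ and $(W',H')$ satisfies
(\ref{crit}).
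\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}
\label{secthreshold}

\begin{proof}[Proof of part (i)]
Put $b:=c/4$. Since $c^2>8\log2$, we can choose $a$ with
$$
2b^2<a<cb-\log2.
$$
For $j\in\N$ set $W_j:=\exp(b^2j^2)$, $H_j:=2^{j+1}-1$ and
$\alpha_j:=\alpha(W_j,H_j)$. Then $H_{j+1}=2H_j+1$ and
$W_{j+1}/W_j=\exp(b^2(2j+1))$. By (\ref{mdef}) and the hypothesis,
$m(e^u)\le\exp(-(c-o(1))\sqrt u)$ as $u\to\infty$, and therefore
$$
H_j\,m(W_j/4)\le\exp\big(-(cb-\log2-o(1))j\big)=o(e^{-aj}).
$$
By Lemma \ref{lemrec}, for all large $j$ and all $\la\le1$,
$$
\alpha_{j+1}\le48\,e^{b^2(2j+1)}\alpha_j^2+\tfrac12e^{-a(j+1)}.
$$
As $a>2b^2$, there is $j_0$, not depending on $\la\le1$, such that for
$j\ge j_0$ the bound $\alpha_j\le e^{-aj}$ implies
$\alpha_{j+1}\le e^{-a(j+1)}$.

Now $\alpha_{j_0}$ is at most the probability that a fixed box meets some
grain. Hence $\alpha_{j_0}\le e^{-aj_0}$ if $\la$ is small enough. For such
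$\la$ we have $\alpha_j\le e^{-aj}$ for all $j\ge j_0$. Then
$\sum_j(W_{j+1}/W_j)\alpha_j<\infty$, and Lemma \ref{lemperc} gives
$\Pr[U^*_\la]=1$ and $\Pr[U_\la]=0$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $\la>0$. By Lemma \ref{lemcrit} it suffices to show that $\la\in\Lambda$;
suppose not. Choose $\delta\in(0,1)$ so small that $\kappa=\log(2-\delta)$
satisfies $c^2<8\kappa$, and put $\eps:=\sqrt{2\kappa}-c/2>0$. Lemma
\ref{lemdouble} applies with $A(u)=c\sqrt u$ and a large $u_0>0$.

Set $v_j:=C_1+C_2+\kappa j$. By (\ref{boost}), there is $u_1\ge u_0$ such
that $(u_1,v_1)$ is attained. Suppose $(u_j,v_j)$ is attained, with
$u_j\ge u_0$. Since $\la\notin\Lambda$, Lemma \ref{lemdouble}(b) gives
$A(u_j)-v_j>-C_2$, and so
$$
(A(u_j)-v_j)^++C_1\le A(u_j)-v_j+C_1+C_2=c\sqrt{u_j}-\kappa j.
$$
Define $u_{j+1}:=u_j+c\sqrt{u_j}-\kappa j$. Then $u_{j+1}>u_j$, and
$(u_{j+1},v_{j+1})$ is attained by Lemma \ref{lemdouble}(a). Thus the
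recursion continues for all $j$.

Write $s_j:=\sqrt{u_j}$. By concavity of the square root, and then the
arithmetic--geometric mean inequality,
$$
s_{j+1}-s_j\le\frac c2-\frac{\kappa j}{2s_j}\le\frac{s_j}j-\eps.
$$
That is, $s_{j+1}/(j+1)\le s_j/j-\eps/(j+1)$. Hence $s_j/j\to-\infty$, which
is impossible.
\end{proof}

\section{Proof of Theorem \ref{thm:jump}}
\label{secjump}

Throughout this section we assume the hypotheses of Theorem \ref{thm:jump}.
Our task is to show that $Z^*_\la$ percolates for every $\la\notin\Lambda$.

Put $\kappa:=\log(3/2)$, and fix $\eta\in(0,c)$ with
$3\eta(c+\eta)\le\kappa/2$. For $u\ge1$ and $W=e^u$, define
$$
\psi(u):=\eta u^{1-\gamma};\qquad G(W):=\exp(cu^\gamma-\psi(u)).
$$
Since $\eta<c$ and $1/2\le\gamma<1$, the function $G$ increases to infinity,
and $G(W)=W^{o(1)}$.

Let $\eps\in(0,c)$. By (\ref{tail}), we have
$T(e^v)\le\exp(-cv^\gamma+\eps v^{1-\gamma})$ for large $v$. Also
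$v^{1-\gamma}-u^{1-\gamma}\le v^\gamma-u^\gamma$ for $v\ge u\ge1$, and
$\int_u^\infty\exp(-(c-\eps)(v^\gamma-u^\gamma))\,dv=O(u^{1-\gamma})$. As
$\eps$ is arbitrary, (\ref{mdef}) gives
$m(e^u)\le\exp(-cu^\gamma+o(\psi(u)))$. Consequently
\begin{equation}
\label{rare}
G(W)\,m(W/4)\le\exp\big(-(1-o(1))\psi(\log W)\big)
\qquad\text{as }W\to\infty.
\end{equation}

We first bound vertical crossings.

\begin{lemm}
\label{lemvert}
If $\la\notin\Lambda$, then for all large enough $W$,
$$
p(5W,G(W)/4)\le\exp(-\psi(\log W)/2).
$$
\end{lemm}

\begin{proof}
By (\ref{tail}), Lemma \ref{lemdouble} applies with $\delta=1/2$,
$A(u)=cu^\gamma+\psi(u)$ and a large $u_0$. Suppose the asserted inequality
fails for some large $W=e^u$, and write $\psi$ for $\psi(u)$. On $[u,\infty)$
we have
\begin{equation}
\label{slope}
0\le A'\le(c+\eta)u^{\gamma-1}=\eta(c+\eta)/\psi.
\end{equation}

A grain which meets $[0,5W]\times[0,G(W)/4]$ and is not anchored in
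$[-5W,5W]\times\R$ has length greater than $W$. By (\ref{long}) and
(\ref{rare}), the probability that there is such a grain is
$o(e^{-\psi/2})$. Hence $r(5W,G(W)/4)\ge e^{-\psi/2}/2$. Apply (\ref{boost})
with $n=\lceil2e^{\psi/2}\rceil$. Since $10n\le e^\psi$ for large $W$, the
pair
$$
(u_1,v_1):=(u+\psi,\ cu^\gamma-\psi-\log4)
$$
is attained. By (\ref{slope}), for large $W$,
$$
(A(u_1)-v_1)^++C_1\le2\psi+\eta(c+\eta)+\log4+C_1\le3\psi.
$$
Set $u_{j+1}:=u_j+3\psi$ and $v_{j+1}:=v_j+\kappa$ for $j\ge1$. By
(\ref{slope}) and the choice of $\eta$, the quantity $A(u_j)-v_j$ decreases
by at least $\kappa/2$ at each step. So by Lemma \ref{lemdouble}(a) and
induction, every $(u_j,v_j)$ is attained. For large $j$ we have
$v_j\ge A(u_j)+C_2$, so $\la\in\Lambda$ by Lemma \ref{lemdouble}(b), a
contradiction.
\end{proof}

To bound horizontal crossings, we must exclude a picture in which occupied
and vacant horizontal layers alternate. The following reflection argument
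does this at any scale where $p(w,\cdot)$ falls abruptly from near $1$ to
near $0$. It is valid for all $\la$ and all laws of $L$.

\begin{lemm}
\label{lemreflect}
Let $w,h>0$ and $\eps\in(0,1/3)$. Suppose $p(w,0.99h)\ge1-\eps$ and
$p(3w,1.02h)\le\eps$. Then $q(3w,1.38h)\le(1+6\eps)/2$.
\end{lemm}

\begin{proof}
Let $S:=[0,3w]\times[-0.9h,0]$. Consider the union of $Z_\la\cap S$ and the
left side of $S$, and let $K$ be the component of this union containing the
left side. Let $\cK$ be the set of grains meeting $K$, and let $V$ be the
event that $K\subset\{x<w\}$. On $V$, every grain in $\cK$ lies in
$\{x<w\}$.

With probability at least $1-3\eps$, the box $[0,w]\times[-0.96h,0.06h]$ has
a vacant horizontal crossing, while neither $[0,w]\times[-0.96h,0.03h]$ nor
$[0,w]\times[-0.93h,0.06h]$ has one. The crossing then has points above
height $0$ and below height $-0.9h$. It therefore contains a vertical
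crossing of $[0,w]\times[-0.9h,0]$, and $V$ occurs. Thus
$\Pr[V]\ge1-3\eps$.

We can discover $\cK$ by successively revealing all grains that meet the part
of $K$ found so far. Hence, given $\cK$, the other grains form a Poisson
process whose intensity is the original one, restricted to grains that miss
$K$. Add to them an independent Poisson process of grains that meet $K$, and
call the result $\omega'$. Given $\cK$, the process $\omega'$ has the
original law.

Condition on $\cK$, and suppose $V$ occurs. Let $B$ be the union of the line
$\{x=0\}$, the grains in $\cK$, and their mirror images in the $x$-axis. Put
$R:=[0,3w]\times[-0.51h,0.51h]$. Let $E^-$ (respectively $E^+$) be the event
that some curve in $R$ starts on the right side of $R$, avoids all grains of
$\omega'$, and meets $B$ only at its final point, this point being strictly
below (respectively above) the $x$-axis.

If $\omega'$ leaves a vacant horizontal crossing of $R$, then $E^-\cup E^+$
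occurs. To see this, follow the crossing from the right until it hits $B$. If
it does so on the $x$-axis, then the boundary of $B$ is vertical near that
point, since almost surely no grain has an edge along the axis. We can then
move the final point slightly. By symmetry, $\Pr[E^-|\cK]\ge(1-\eps)/2$.

Let $F$ be the event that $\omega'$ leaves no vacant horizontal crossing of
$[2w,3w]\times[-0.51h,0.48h]$. Then $\Pr[F|\cK]\ge1-\eps$, so
$$
\Pr[V\cap E^-\cap F]\ge(1-3\eps)^2/2\ge(1-6\eps)/2.
$$
It remains to show that on $V\cap E^-\cap F$, almost surely, $Z^*_\la$
contains a vertical crossing of $[0,3w]\times[-0.9h,0.48h]$.

Let $\sigma$ be a curve as in the definition of $E^-$, with final point
$z=(x,y)$. Then $x<w$ and $y<0$, and $\sigma\setminus\{z\}\subset Z^*_\la$.
Because $F$ occurs, $\sigma$ rises above height $0.48h$. Let $U$ be the
component of $S\setminus K$ containing the right side of $S$. The set $B$ is
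symmetric and contains $K$, so the map $(x',y')\mapsto(x',-|y'|)$ sends
$\sigma\setminus\{z\}$ into $U$. In particular $\sigma$ approaches $z$ from
within $U$.

If $z\notin K$, then $z$ belongs to the mirror image of some grain in $\cK$.
That grain meets $S$ and contains $(x,-y)$, so $|y|\le1$ and $(x,0)\in K$.
Every grain has height $1$, so a grain meeting the segment from $z$ to
$(x,0)$ contains one of its endpoints. A grain outside $\cK$ contains
neither endpoint. Hence we can continue $\sigma$ vertically upwards, within
$U\cap Z_\la^*$, until it first reaches $K$.

In either case we have a vacant curve which visits a height above $0.48h$ and
approaches $K$ from within $U$. Since $K$ is connected and contains the left
side of $S$, the common boundary of $U$ and $K$ is almost surely a polygonal
arc from the bottom of $S$ to its top. Grains outside $\cK$ are at a positive
distance from $K$, so all points of $U$ close enough to this arc are vacant.
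Following the arc, we extend our curve to the bottom of $S$. The extended
curve contains the required crossing.
\end{proof}

\begin{lemm}
\label{lemgood}
Suppose $\la\notin\Lambda$, and let $\eps>0$. Then there are arbitrarily
large $W_0$ such that $\alpha(W_0,H_0)\le\eps$ for some $H_0\in[1,G(W_0)]$.
\end{lemm}

\begin{proof}
Define $h(W):=\inf\{H>0:p(W,H)\le1/2\}$. This is nondecreasing in $W$, and
tends to infinity by (\ref{boost}). By Lemma \ref{lemvert}, for large $W$,
$$
h(W)\le G(W)/4=W^{o(1)}.
$$
Fix integers $k\ge4$ and $N>8k$. Since $h$ grows more slowly than every
power, there are arbitrarily large $W$ with $h(N^2W)\le1.01h(W)$. For such
$W$, put $h:=h(W)$ and $w:=NW$. Then
\begin{equation}
\label{flat}
p(W,0.99h)>1/2;\qquad p(Nw,1.02h)\le1/2.
\end{equation}
Call a grain {\em short} if its length is at most $W$. Let $\zeta$ be the
probability that a given $Nw\times2h$ box meets a grain which is not short.
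By (\ref{long}) and (\ref{rare}), $\zeta\to0$ as $W\to\infty$ with $N$ fixed.
Crossings by short grains of boxes separated by horizontal gaps of at least
$2W$ are independent.

A $w\times0.99h$ box contains $\lfloor N/3\rfloor$ such separated boxes of
width $W$. So by the first inequality in (\ref{flat}),
\begin{equation}
\label{likely}
1-p(w,0.99h)\le(1/2+\zeta)^{\lfloor N/3\rfloor}.
\end{equation}
An $Nw\times1.02h$ box contains $n:=\lfloor N/(8k+1)\rfloor$ separated boxes
of width $8kw$. If each is crossed vertically by short grains with
probability $p'$, then $(1-p')^n\ge1/2$ by the second inequality in
(\ref{flat}). Hence $p'\le1/n$, and
\begin{equation}
\label{unlikely}
p(8kw,1.02h)\le1/n+\zeta.
\end{equation}
Given $k$, we can make the right sides of (\ref{likely}) and
(\ref{unlikely}) as small as we please by taking $N$ large and then $W$
large. Lemma \ref{lemreflect} then gives $q(3w,1.38h)\le2/3$. A horizontal
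crossing of a $kw\times1.38h$ box crosses $\lfloor k/4\rfloor$ separated
boxes of width $3w$, so
\begin{equation}
\label{horiz}
q(kw,1.38h)\le(2/3)^{\lfloor k/4\rfloor}+\zeta.
\end{equation}

Set $W_0:=4kw$ and $H_0:=3h$. For large $W$ we have $1\le H_0\le G(W_0)$.
Suppose a $(W_0,H_0)$-large chain contains a point $z$ of
$[0,W_0]\times[0,H_0]$. Then it contains a curve which runs from $z$ to the
boundary of the $W_0\times H_0$ box centred at $z$, staying in that box.

If this curve has height at least $1.2h$, it crosses vertically a box of the
form $[-2kw,6kw]\times[0.1jh,(0.1j+1.02)h]$, with $j\in\Z$. Otherwise its
width is at least $2kw$, and it crosses horizontally a box of the form
$[ikw,(i+1)kw]\times[0.1jh,(0.1j+1.38)h]$, with $i,j\in\Z$. The number of
possible indices is bounded by an absolute constant $C_3$, and so
$$
\alpha(W_0,H_0)\le C_3\big(p(8kw,1.02h)+q(kw,1.38h)\big).
$$
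By (\ref{unlikely}) and (\ref{horiz}), this is at most $\eps$ if we choose
$k$, then $N$, then $W$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Let $\la>0$ with $\la\notin\Lambda$. By Lemma \ref{lemgood}, we can choose an
arbitrarily large $W_0$, and $H_0\in[1,G(W_0)]$, with
$\alpha(W_0,H_0)\le2^{-9}$. For $j\ge0$ define
$$
W_{j+1}:=4W_j;\qquad H_{j+1}:=\min(4H_j,G(W_{j+1})),
$$
and put $\alpha_j:=\alpha(W_j,H_j)$. The sequence $(H_j)$ is nondecreasing
and tends to infinity. If $H_{j+1}<2H_j+1$, then $H_{j+1}=G(W_{j+1})$.
Therefore by Lemma \ref{lemrec}, (\ref{rare}) and Lemma \ref{lemvert},
provided $W_0$ is large enough, we have for all $j\ge0$ that
$$
\alpha_{j+1}\le2^8\alpha_j^2+g_{j+1},\qquad\text{where}\quad
g_j:=11\exp(-\psi(\log W_j)/2).
$$
Since $\psi(\log W_j)=\eta(\log W_0+j\log4)^{1-\gamma}$ and $\gamma<1$, the
sequence $(g_j)$ is summable. We may also take $W_0$ so large that
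$g_j\le2^{-10}$ for all $j$. By induction, $\alpha_j\le2^{-9}$ and
$\alpha_{j+1}\le\alpha_j/2+g_{j+1}$ for all $j$. Hence
$\sum_j\alpha_j<\infty$, and Lemma \ref{lemperc} shows that $\Pr[U^*_\la]=1$
and $\Pr[U_\la]=0$.

By Lemma \ref{lemcrit}, $\Lambda=(\la_0,\infty)$ with $\la_0<\infty$, and for
$\la>\la_0$ we have $\Pr[U^*_\la]=0$ and $\Pr[U_\la]=1$. Thus
$\la_c=\la_c^*=\la_0$. Our hypotheses imply that of Theorem
\ref{thm:threshold}(i), so $\la_0>0$. Since $\la_0\notin\Lambda$, the first
part of the proof applies at $\la_0$ itself.

Finally, the components of $Z^*_{\la_0}$ are open, so the union of the
unbounded ones almost surely has positive area. By stationarity,
$\theta^*(\la_0)>0$.
\end{proof}

\end{document}
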